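# Momentum transferred to a trapped Bose-Einstein condensate by Bragg pulses longer than the trap period

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density approximation for Bragg scattering from a trapped condensate is usually regarded as valid only for pulses shorter than the radial trap period. Working to leading order in the Bragg potential within Gross-Pitaevskii theory, we prove that in the Thomas-Fermi limit it becomes exact for much longer pulses. The momentum along a trap axis of frequency $\omega_j$ is $F_j\sin(\omega_jt)/\omega_j$, where $\mathbf F$ is the golden-rule force of the local density approximation. For spherical traps, and for low-frequency phonons in any harmonic trap, this holds over any fixed number of trap periods. In a cigar-shaped trap it holds up to times of the order of the inverse axial frequency. At most countably many Bragg frequencies are excluded.

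## I. Introduction

Bragg spectroscopy [1] probes a condensate with a moving optical lattice of wave vector $\mathbf q$ and frequency $\omega$, and records the momentum acquired by the gas. Brunello *et al.* [2] expressed this signal through the dynamic structure factor $S(\mathbf q,\omega)$. They found numerically that the local density approximation (LDA) [1,3] agrees with the Gross-Pitaevskii (GP) equation for short pulses. They also argued that the momentum grows at the golden-rule rate if $\omega t\gg1$ and $\omega_zt\ll1$, where $\omega_z$ is the trap frequency along $\mathbf q$.

Other studies suggest that the LDA has a narrower range. Timmermans and Tommasini [4] estimated that it describes $S$ only after averaging over several trap frequencies. Blakie, Ballagh and Gardiner [5] used it for less than a quarter of a trap period, and concluded that no single pulse duration measures $S$. Steinhauer *et al.* [6] observed its failure in elongated condensates for pulses of about one radial period, and Tozzo and Dalfovo [7] analyzed the multibranch spectrum responsible for it.

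Here we show that these restrictions disappear for large condensates at fixed trap shape and fixed ratio of Bragg wavelength to healing length. Deviations from the LDA come from quasiparticles that return to the resonant region with their initial momentum. We prove that, in the cases listed below, such quasiparticles have vanishing weight.

The role of returning rays is known for the scalar Helmholtz equation [8] and for spectral sums of Kuznecov type [9], where their rarity enters as a hypothesis. The quasiparticle rays are those of Fliesser *et al.* [10]. Passage through a singular interface has been studied for scalar Schrödinger operators [11], and analytic continuation toward grazing rays is a standard idea for convex billiards [12]. The new steps are the treatment of the Bogoliubov equations with the exact ground state, including its surface layer, and the proof that the hypothesis holds in harmonic traps.

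We first state the result and reduce it to a property of the Bogoliubov propagator. We then establish this property at short times and extend it across the surface of the cloud. Finally we study the returning rays.

## II. Gross-Pitaevskii equation in the Thomas-Fermi limit

For $t>0$ the order parameter obeys

$$
i\hbar\partial_t\Phi=\Big[-\frac{\hbar^2\nabla^2}{2m}+\frac m2\sum_j\omega_j^2r_j^2+g|\Phi|^2+V\cos(\mathbf q\cdot\mathbf r-\omega t+\alpha)\Big]\Phi ,\tag{1}
$$

with $g>0$. It starts from the ground state $\Phi_0$, with $N$ atoms and chemical potential $\mu$. We average the total momentum over the lattice phase $\alpha$ and call $\mathbf P(t)$ its leading term, of order $V^2$. The average removes the counter-rotating term neglected in Ref. [2]. The solution of the equations for momentum and center of mass [2,5] is

$$
P_j(t)=Q_j(t)-\omega_j\int_0^t\sin[\omega_j(t-t')]\,Q_j(t')\,dt',\tag{2}
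$$

$$
\mathbf Q(t)=\frac{V^2\mathbf q}{2\hbar}\int d\omega'\,[S(\mathbf q,\omega')-S(-\mathbf q,-\omega')]\,\frac{1-\cos(\omega-\omega')t}{(\omega-\omega')^2}.\tag{3}
$$

Here $S=\sum_i|\int(u_i+v_i)\Phi_0e^{i\mathbf q\cdot\mathbf r}d\mathbf r|^2\,\delta(\omega-\Omega_i)$ is a sum over the exact Bogoliubov modes.

Let $\omega_0$ be the largest trap frequency and $\xi=\hbar/\sqrt{2m\mu}$ the healing length. We define

$$
\varepsilon=\frac{\hbar\omega_0}{2\mu},\qquad \lambda_j=\frac{\omega_j}{\omega_0},\qquad k=\xi\mathbf q,\qquad E=\frac{\hbar\omega}{\mu}.
$$

The Thomas-Fermi limit is $\varepsilon\to0$ with $\lambda_j$, $k\neq0$ and $E$ fixed. We take $E$ inside the LDA band, $k^2<E<(k^4+2k^2)^{1/2}$, so that $w=1-(E^2-k^4)/2k^2$ lies in $(0,1)$. The LDA structure factor [1,3] and the corresponding golden-rule force are

$$
S_{\rm LDA}=\frac{15N\hbar}{4\mu}(1-w)\sqrt w,\qquad \mathbf F=\frac{\pi V^2}{2\hbar}\,\mathbf q\,S_{\rm LDA}.
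$$

We also set $\nu^2=\max\{E,\ (1+E^2)/(1+\sqrt{1+E^2})\}$.

**Main result.** Fix $\lambda_j$ and $k$, and let $E$ lie outside a countable set that depends only on them. Let $\omega_0t_{\max}$ be fixed, and assume one of the following.

- (a) The trap and the direction of $\mathbf q$ are arbitrary, $E<\lambda_{\min}^2$, and $t_{\max}$ is arbitrary.
- (b) The trap is spherical and $t_{\max}$ is arbitrary.
- (c) The trap has $\omega_x=\omega_y=\omega_0$ and $\omega_z=\lambda\omega_0$ with $\lambda<1$, $\mathbf q$ is along $z$, and $\omega_zt_{\max}<2(\zeta-\sqrt w)/\nu$, where $\zeta^2=1-\lambda\sqrt E>w$.
- (d) The trap and $\mathbf q$ are arbitrary and $\omega_0t_{\max}<2(1-\sqrt w)/\nu$.

Then for every $\gamma>0$ there is a constant $C$ such that, for all small $\varepsilon$ and all $0\le t\le t_{\max}$,

$$
\Big|P_j(t)-F_j\,\frac{\sin\omega_jt}{\omega_j}\Big|\le|\mathbf F|\Big(\gamma t+C\frac\hbar\mu\Big).\tag{4}
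$$

In cases (a) and (b), moreover, for every fixed $\beta>0$, however small,

$$
\frac1{2\beta\omega_0\,S_{\rm LDA}}\int_{\omega-\beta\omega_0}^{\omega+\beta\omega_0}S(\mathbf q,\omega')\,d\omega'\longrightarrow1 .\tag{5}
$$

For $\hbar/\mu\ll t\ll1/\omega_z$, Eq. (4) proves the golden rule of Ref. [2] with the LDA value of $S$. Cases (a) and (b) remove the upper restriction on $t$. In case (c) the bound on $\omega_zt$ stays finite as $\lambda\to0$, so it covers a number of radial periods of order $1/\lambda$. For $\lambda=1/8$, $q\xi=0.42$ and $E=0.52$, close to the parameters of Ref. [2], it is $\omega_zt\lesssim1$.

From now on we use $x=\varepsilon\mathbf r/\xi$ and $s=\omega_0t/2$, so that $s/\varepsilon=\mu t/\hbar$. We write $\Lambda={\rm diag}(\lambda_j^2)$, $W=x\cdot\Lambda x$ and $n=(1-W)_+$. The *surface* of the cloud is $W=1$. The letters $c,C$ denote positive constants independent of $\varepsilon$, and unlabelled norms of functions are $L^2$ norms.

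The scaled ground state $\eta=\sqrt{g/\mu}\,\Phi_0$ solves $\varepsilon^2\Delta\eta=(W-1+\eta^2)\eta$, with $0<\eta\le1$. We need some estimates of a familiar kind [13], which we derive for three-dimensional anisotropic traps.

The function $\eta$ minimizes $\int[\varepsilon^2|\nabla\eta|^2+\frac12(\eta^2-n)^2+(W-1)_+\eta^2]$. The trial function $\min(\sqrt n,\varepsilon^{-1/3}n)$ bounds the minimum by $C\varepsilon^2|\ln\varepsilon|$. Hence

$$
\|\nabla\eta\|^2\le C|\ln\varepsilon|,\qquad \int\eta^2\to\int n.\tag{6}
$$

Next consider a ball of radius $\ell=\varepsilon^{2/3}$ centered at $x_0$. The function $b=12\varepsilon^2\ell^2/(\ell^2-|x-x_0|^2)^2$ satisfies $\varepsilon^2\Delta b\le2b^2$. Thus $(\max_{\rm ball}n+b)^{1/2}$ is a supersolution that diverges at the boundary, and $\eta^2(x_0)\le\max_{\rm ball}n+12\ell$.

For a lower bound, let $f_0$ be the first Dirichlet eigenfunction of the ball. At a maximum point $x_1$ of $f_0/\eta$ we have $\Delta\eta/\eta\ge-\pi^2/\ell^2$ and $\eta(x_0)\ge\eta(x_1)$. This gives $\eta^2(x_0)\ge\min_{\rm ball}(1-W)-\pi^2\ell$. Together,

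$$
\sup|\eta^2-n|\le C\varepsilon^{2/3}.\tag{7}
$$

For the gradient we work in a bounded region, set $d=|1-W(x_0)|$, and use the interior estimate $|\nabla f|\le C(r^{-1}\sup|f|+r\sup|\Delta f|)$ on a ball of radius $r$. If $d\le C_0\ell$, Eq. (7) gives $\eta\le C\varepsilon^{1/3}$ and $|\Delta\eta|\le C\varepsilon^{1/3}\ell^{-2}$. Taking $r=\ell$ yields $|\nabla\eta^2|\le C$.

If $d\ge C_0\ell$ with $C_0$ large, then $f=\eta-\sqrt n$ solves

$$
-\varepsilon^2\Delta f+\mathcal Vf=\varepsilon^2\Delta\sqrt n
$$

on a ball of radius $cd$. Here $\mathcal V=\eta(\eta+\sqrt n)$ inside the cloud and $\mathcal V=W-1+\eta^2$ outside. On this ball $cd\le\mathcal V\le Cd$, $|f|\le C\sqrt d$ and $|\Delta\sqrt n|\le Cd^{-3/2}$. We compare $f$ with a constant plus a multiple of $\sum_j\cosh[c\sqrt d\,(x-x_0)_j/\varepsilon]$, and then apply the interior estimate with $r=\varepsilon/\sqrt d$. The result is

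$$
|\eta-\sqrt n|\le C\varepsilon^2d^{-5/2},\qquad|\nabla(\eta-\sqrt n)|\le C\varepsilon d^{-2}.\tag{8}
$$

Consequently $\nabla\eta^2$ is uniformly bounded on bounded sets, and it converges to $\nabla n$ locally uniformly away from the surface.

## III. Linear response theory

Define

$$
L_-=-\varepsilon^2\Delta+W-1+\eta^2,\qquad L_+=L_-+2\eta^2,
$$

$$
\mathcal L=\begin{pmatrix}L_+&0\\0&L_-\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\mathcal B=J\mathcal L .
$$

We have $L_-\ge0$ and $L_-\eta=0$. The Bogoliubov operator $\mathcal B$ is self-adjoint for the energy product $\langle X,X'\rangle_{\mathcal H}=\langle X,\mathcal LX'\rangle$, if pairs differing by a multiple of $(0,\eta)$ are identified. Its eigenvectors $(u_i+v_i,\pm(u_i-v_i))$ have eigenvalues $\pm E_i=\pm\hbar\Omega_i/\mu$.

The energy norm controls the $L^2$ norm through

$$
\|\mathcal BX\|\le C(\|X\|_{\mathcal H}+\|\mathcal BX\|_{\mathcal H}).\tag{9}
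$$

To see this, write $\mathcal BX=(a,b)=(L_-X_2,L_+X_1)$. The Schwarz inequality for the forms $L_\mp$, with $L_-\le L_+\le L_-+2$, gives

$$
\|a\|^2\le\|\mathcal BX\|_{\mathcal H}\|X\|_{\mathcal H},\qquad\|b\|^2\le(\|\mathcal BX\|_{\mathcal H}^2+2\|b\|^2)^{1/2}\|X\|_{\mathcal H}.
$$

Let $\Pi$ be the spectral projector of $\mathcal B$ on $[E/2,2E]$. Since $\langle\Pi X,R\rangle_{\mathcal H}=\langle\mathcal B\Pi X,JR\rangle$, Eq. (9) implies by duality

$$
\|\Pi R\|_{\mathcal H}\le C\|R\|.\tag{10}
$$

The lattice couples to $\Psi=(0,\psi)$, where $\psi=\eta e^{ik\cdot x/\varepsilon}$. The spectral measure $\sigma$ of $\Psi$ has weight $E_i|\langle u_i+v_i,\psi\rangle|^2/2$ at each of $\pm E_i$, and total weight $k^2\int\eta^2$. Therefore $\mathcal A(dE')=2\sigma(dE')/E'$ is the scaled form of the bracket in Eq. (3).

The total variation of $\mathcal A$ is bounded. Indeed $\hat\Omega=(L_-^{1/2}L_+L_-^{1/2})^{1/2}\ge L_-$, so that

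$$
\sum_i|\langle u_i+v_i,\psi\rangle|^2=\langle L_-^{1/2}\psi,\hat\Omega^{-1}L_-^{1/2}\psi\rangle\le\|\psi\|^2 .
$$

Fix $T$ slightly larger than $T'=\omega_0t_{\max}/2$. For any sequence $E_\varepsilon\to E$ and any time interval $I$, put

$$
\mathcal T_I=\varepsilon^{-1/2}\int_Ie^{-i(\mathcal B-E_\varepsilon)r/\varepsilon}\,dr .
$$

The following sections prove that

$$
\|\mathcal T_I\Psi\|_{\mathcal H}^2\to2\pi|I|\,\Gamma\quad\text{for }|I|\le T,\qquad\Gamma=\frac{k^2}2\int n\,\delta(E-h_k)\,dx,\tag{11}
$$

where $h_k(x)=(k^4+2k^2n)^{1/2}$. We first show that this implies the main result.

Introduce the normalized Fejér kernel $K_s(E')=\varepsilon[1-\cos(sE'/\varepsilon)]/(\pi sE'^2)$. For $|I|=s$, the left side of Eq. (11) equals $2\pi s\,(K_s*\sigma)(E_\varepsilon)$. The kernel concentrates at zero, and $\sigma$ and $\mathcal A$ have bounded variation. Hence

$$
(K_s*\mathcal A)(E_\varepsilon)\to S_0=\frac{2\Gamma}E=\frac{15}4(1-w)\sqrt w\int n .
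$$

By Eq. (6), $S_0$ is the scaled form of $S_{\rm LDA}$.

To obtain uniformity in $s$, let $G=(TK_T-T'K_{T'})/(T-T')$ and $\rho=G*\mathcal A$. The Fourier transform of $G$ equals one on the Fourier support of $K_s$ for $s\le T'$, so $K_s*\mathcal A=K_s*\rho$. The function $\rho$ is bounded in $L^1$, and $\rho(E_\varepsilon)\to S_0$ for *every* sequence $E_\varepsilon\to E$. Thus, for small $\varepsilon$, $|\rho-S_0|\le\gamma$ on a fixed neighborhood of $E$. Estimating the tails of $K_s$ outside this neighborhood gives

$$
|(K_s*\mathcal A)(E)-S_0|\le\gamma+C\varepsilon/s,\qquad0<s\le T'.
$$

After renaming $\gamma$, this says that $|\mathbf Q(t)-\mathbf Ft|\le|\mathbf F|(\gamma t+C\hbar/\mu)$. Equation (2) then yields Eq. (4).

The same argument applies to any kernel with this Fourier support and inverse-square decay. The indicator of an interval has majorants and minorants of this type whose integrals differ from its length by $O(1/T')$ [14]. When $T'$ is arbitrary, they give Eq. (5).

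## IV. Local density approximation at short times

Resonance occurs on the ellipsoid $\Sigma=\{W=w\}$, where $h_k=E$. The local Bogoliubov eigenvectors at momentum $k$ are $e_\pm=(\pm k^2/2h_k,\,1/2)$. For a smooth real function $\chi$ supported in a thin shell around $\Sigma$, define

$$
\Psi_\chi=\chi\sqrt n\,e_+\,e^{ik\cdot x/\varepsilon}.
$$

If $\chi=1$ near $\Sigma$, the rest of the source can be discarded. To prove this, mollify $n$ on the scale $\varepsilon$, mark the resulting quantities with a tilde, and set

$$
Y=\psi\Big[\frac{(1-\chi)\tilde e_+}{\tilde h_k-E_\varepsilon}-\frac{\tilde e_-}{\tilde h_k+E_\varepsilon}\Big].
$$

The bracket and its gradient are bounded, and its Laplacian is $O(1/\varepsilon)$. For any amplitude $f$, the relation $L_-\eta=0$ gives

$$
L_-(\psi f)=k^2\psi f-e^{ik\cdot x/\varepsilon}\big[2i\varepsilon k\cdot\nabla(\eta f)+2\varepsilon^2\nabla\eta\cdot\nabla f+\varepsilon^2\eta\Delta f\big].
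$$

Equations (6) and (7) therefore imply

$$
\Psi-\Psi_\chi=(\mathcal B-E_\varepsilon)Y+R,\qquad\|Y\|\le C,\quad\|R\|\le C\varepsilon^{2/3}.
$$

On $\mathcal H$, the operators $\mathcal T_I(\mathcal B-E_\varepsilon)$ and $\mathcal T_I(1-\Pi)$ have norm $O(\varepsilon^{1/2})$, while $\mathcal T_I$ has norm $O(\varepsilon^{-1/2})$. Using Eq. (10) for $Y$ and $R$, we find

$$
\|\mathcal T_I(\Psi-\Psi_\chi)\|_{\mathcal H}=O(\varepsilon^{1/6}).\tag{12}
$$

The resonant part propagates along the rays of the Hamiltonian [10]

$$
h(x,p)=\sqrt{l_+l_-},\qquad l_-=p^2+(W-1)_+,\qquad l_+=l_-+2n .
$$

We denote its flow by $\Xi^s$. On compact subsets of the cloud, Eq. (8) allows us to replace $\eta^2$ by $n$, with an error $O(\varepsilon^2)$ in the value and in its $\varepsilon$-gradient. The eigenvalues $\pm h$ of the symbol of $\mathcal B$ are distinct there for $p\ne0$. For $|r|\le\delta_0$, with $\delta_0$ small and independent of $\chi$, geometrical optics [15] then provides

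$$
X(r)=(a_0+\varepsilon a_1)e^{i\varphi/\varepsilon},\qquad\partial_r\varphi+h(x,\nabla\varphi)=0,\qquad\varphi(0,x)=k\cdot x .
$$

The amplitudes are smooth, are supported on the rays from ${\rm supp}\,\chi$, and satisfy $a_0(0)=\chi\sqrt n\,e_+$. The function $X$ solves $i\varepsilon\partial_rX=\mathcal BX$ with residual $O(\varepsilon^2)$, both in $\mathcal H$ and in $L^2$. By unitarity it differs from $e^{-i\mathcal Br/\varepsilon}\Psi_\chi$ by $O(\varepsilon)$ in $\mathcal H$. Using it in $\mathcal T_I\Psi_\chi$ thus produces an error $O(\varepsilon^{1/2})$.

Write $\varphi(r,x)-\varphi(r',x)=-(r-r')\bar h(r,r',x)$. The function $\bar h$ is smooth and close to $h_k$ in $C^1$, so $\nabla_x\bar h\neq0$. We have

$$
\langle X(r'),X(r)\rangle_{\mathcal H}=\int b(r,r',x;\varepsilon)\,e^{-i(r-r')\bar h/\varepsilon}dx+O(\varepsilon^2),
$$

with $b$ smooth and compactly supported. Put $r-r'=\varepsilon\tau$. Two integrations by parts in $x$ bound the integral by $C/(1+\tau^2)$. For $I,I'\subset[0,\delta_0]$, dominated convergence gives

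$$
\langle\mathcal T_{I'}\Psi_\chi,\mathcal T_I\Psi_\chi\rangle_{\mathcal H}\to2\pi\int_{I\cap I'}dr\int b(r,r,x;0)\,\delta\big(E-\bar h(r,r,x)\big)\,dx .
$$

The left side is unchanged when both intervals are translated. The inner integral is therefore independent of $r$. At $r=0$ we have $b=k^2\chi^2n/2$, so

$$
\langle\mathcal T_{I'}\Psi_\chi,\mathcal T_I\Psi_\chi\rangle_{\mathcal H}\to2\pi|I\cap I'|\,\Gamma_\chi,\qquad\Gamma_\chi=\frac{k^2}2\int\chi^2n\,\delta(E-h_k)\,dx.\tag{13}
$$

Together with Eq. (12), this proves Eq. (11) for short intervals.

## V. Propagation through the surface

We call a ray *regular* on a time interval if it meets the surface finitely often and always transversally. The flow is continuous near regular rays. A point $x\in\Sigma$ *returns* at time $s>0$ if the ray from $(x,k)$ is regular on $[0,s]$ and ends in $\Sigma\times\{k\}$. In this section we prove Eq. (11) under two conditions, which are verified in Sec. VI:

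- (R1) Every ray from $\Sigma\times\{k\}$ is regular for $|s|\le T/2$.
- (R2) The points of $\Sigma$ that return at some time $s\le T$ form a set of zero area.

Consider the packet emitted during a short time $\delta\le\delta_0/2$, and its evolution:

$$
U=\mathcal T_{[0,\delta]}\Psi_\chi,\qquad Z(s)=\mathcal Be^{-i\mathcal Bs/\varepsilon}U .
$$

The vector $U$ is bounded in $\mathcal H$ by Eq. (13). Integration over the emission time shows that $(\mathcal B-E_\varepsilon)U$ and $\mathcal B(\mathcal B-E_\varepsilon)U$ are $O(\varepsilon^{1/2})$ in $\mathcal H$. By Eq. (9), $Z$ is bounded in $L^2$ as well as in $\mathcal H$, and $(\mathcal B-E_\varepsilon)Z\to0$ in $L^2$, uniformly in $s$. In particular $\varepsilon\nabla Z$ and $\sqrt W\,Z$ are bounded, so no weight escapes to infinity in phase space.

We use the following facts about Wigner measures [16]. Let $A$ be the semiclassical Weyl quantization of a real $a\in C_c^\infty(\mathbb R^6)$. Along a subsequence, the expectations of $A$ between components of a bounded family converge to integrals of $a$ against a positive matrix measure $M$. If no weight escapes, two families whose measures have disjoint supports are asymptotically orthogonal.

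Since $\eta^2\to n$ uniformly and $(\mathcal B-E_\varepsilon)Z\to0$, the measure of $Z(s)$ lives on $h=E$ and is polarized along the corresponding eigenvector:

$$
M_s=ee^\dagger\,\mathfrak m_s,\qquad e=(l_-,E)/\sqrt{2l_-E}.
$$

Here $\mathfrak m_s={\rm tr}\,JM_s\ge0$ is comparable to ${\rm tr}\,M_s$. Its total weight is constant, because $\langle Z,JZ\rangle$ is conserved.

The approximation $U'$ to $U$ built from $X(r)$ also satisfies $(\mathcal B-E_\varepsilon)U'=O(\varepsilon^{1/2})$, in both norms. Applying Eq. (9) to $U-U'$ gives $Z(0)-EU'\to0$ in $L^2$. Thus $\mathfrak m_0$ is supported in

$$
\mathcal K=\{\Xi^r(x,k):\ x\in\Sigma\cap{\rm supp}\,\chi,\ 0\le r\le\delta\}.
$$

To follow the measure in time we use

$$
\frac d{ds}\langle Z,JAZ\rangle=\frac i\varepsilon\langle Z,[\mathcal L,A]Z\rangle.\tag{14}
$$

The part $-\varepsilon^2\Delta+W$ of $\mathcal L$ gives a Poisson bracket exactly. For the remaining part, write the kernel of $A$ as $\varepsilon^{-3}\check a(\frac{x+x'}2,\frac{x-x'}\varepsilon)$. The bound on $\nabla\eta^2$ and Schur's test give

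$$
\|A\|+\varepsilon^{-1}\|[\eta^2,A]\|\le C\int(1+|z|)\sup_x|\check a(x,z)|\,dz+o(1).\tag{15}
$$

No $x$-derivative of $a$ appears on the right. Equations (14) and (15) also give equicontinuity in $s$, so one subsequence serves for all times.

Let $y=p\cdot\Lambda x$, which vanishes on the surface exactly for tangential motion. We first show that no weight sits on the surface at points with $y\ne0$. Take

$$
a=\beta\,\theta\big((W-1)/\beta\big)f(x,p),
$$

where $\theta$ and $f\ge0$ are smooth and compactly supported, $\theta'(0)=1$, and $y$ has a fixed sign on ${\rm supp}f$. Integrate Eq. (14) in time and let $\varepsilon\to0$. By Eq. (15), all terms are $O(\beta)$ except the one in which $2p\cdot\nabla_x$ acts on $\theta$. Letting $\beta\to0$ gives

$$
\int ds\int_{W=1}y\,f\ {\rm tr}\,dM_s=0,\tag{16}
$$

which proves the claim.

Now take any smooth test function $a(s,x,p)$ whose support meets the surface only where $y\neq0$. Split off a part $a_\beta$ supported within a distance $\beta$ of the surface. Let $A'$ quantize a cutoff that equals one near ${\rm supp}\,a_\beta$, is supported within $2\beta$ of the surface, and also avoids tangential points. From $A_\beta=A_\beta A'+O(\varepsilon^\infty)$ and Eq. (15),

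$$
\varepsilon^{-1}|\langle Z,[\eta^2,A_\beta]Z\rangle|\le C(\|A'Z\|+\|A_\beta Z\|)+o(1),
$$

with $C$ independent of $\beta$. By Eq. (16), the time integral of the right side vanishes when $\varepsilon\to0$ and then $\beta\to0$.

On the support of $a-a_\beta$ we have $\nabla\eta^2\to\nabla n$ uniformly, so the commutators become Poisson brackets. The polarization $e$ combines them into $(l_-\{l_+,a\}+l_+\{l_-,a\})/2h=\{h,a\}$. We conclude that

$$
\int a\,d\mathfrak m_{s_1}-\int a\,d\mathfrak m_0=\int_0^{s_1}ds\int(\partial_sa+\{h,a\})\,d\mathfrak m_s.\tag{17}
$$

By mollification and Eq. (16), this extends to Lipschitz functions with the same support condition that are smooth away from the surface.

Suppose the rays from $\mathcal K$ are regular up to time $s_1$, of either sign. Choose $0\le a_0\le1$, equal to one on $\mathcal K$ and supported in a small neighborhood of it. Then $a=a_0\circ\Xi^{-s}$ is admissible in Eq. (17) and makes its right side vanish. Since the total weight is conserved, shrinking the neighborhood gives

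$$
{\rm supp}\,\mathfrak m_{s_1}\subset\Xi^{s_1}\mathcal K.\tag{18}
$$

We can now prove Eq. (11). Center $I$ at zero and divide it into an even number $\mathcal M$ of intervals $I_i=[i\delta,(i+1)\delta]$, with $\delta\le\delta_0/2$.

The returning set in (R2) is closed. Indeed, return times are bounded away from zero because $\dot p\ne0$ on $\Sigma\times\{k\}$. Moreover, a return at time $s$ means $\Xi^{s/2}(x,k)=\Xi^{-s/2}(x',k)$ for some $x'\in\Sigma$, and both sides are continuous by (R1).

Take $\chi=1$ near $\Sigma$. Since the returning set is closed and has zero area, we can write $\chi=\chi_1+\chi_2$, with ${\rm supp}\,\chi_1$ avoiding it and $\Gamma_{\chi_2}$ arbitrarily small. Equation (13) and the triangle inequality give

$$
\limsup\|\mathcal T_I\Psi_{\chi_2}\|_{\mathcal H}\le\mathcal M(2\pi\delta\,\Gamma_{\chi_2})^{1/2}.
$$

For $\chi_1$, the vectors $\mathcal T_{I_i}\Psi_{\chi_1}$ belonging to adjacent intervals are asymptotically orthogonal by Eq. (13). For nonadjacent intervals, the energy product equals $E^{-1}\langle Z(i\delta),JZ(i'\delta)\rangle+o(1)$, up to a phase. The sets $\Xi^{i\delta}\mathcal K$ and $\Xi^{i'\delta}\mathcal K$ are disjoint, because a common point would produce a return from ${\rm supp}\,\chi_1$ at a time between $\delta$ and $T$. By Eq. (18) these products also vanish in the limit.

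Hence $\|\mathcal T_I\Psi_{\chi_1}\|_{\mathcal H}^2\to2\pi|I|\Gamma_{\chi_1}$. Letting $\Gamma_{\chi_2}\to0$ and using Eq. (12) proves Eq. (11).

## VI. Returning rays

It remains to verify (R1) and (R2). Inside the cloud a ray of energy $E$ obeys

$$
\dot x=\frac{2(p^2+n)p}E,\qquad\dot p=\frac{2p^2\Lambda x}E,\qquad\dot y=\frac2E\big[p^2|\Lambda x|^2+(p^2+n)\,p\cdot\Lambda p\big]\ge c .
$$

Outside it is a harmonic trajectory with $p^2\le E$ and

$$
\dot y=2(p\cdot\Lambda p-|\Lambda x|^2).
$$

Everywhere $\dot W$ is a positive multiple of $y$. On the surface $p^2=E$ and $\dot W=4y$.

The speed is at most $2\nu$. Outside, $|\dot x|^2\le4E$. Inside, $|\dot x|^2=4b^2/(b+n)$ with $b=(E^2+n^2)^{1/2}$. The derivative of this expression has the sign of $2n-b$, so its maximum is at $n=0$ or $n=1$.

Since $y$ increases inside the cloud, every interior segment ends after a finite time and does so transversally. A tangential contact can occur only from outside, at a point of

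$$
\mathcal D=\{W=1,\ y=0,\ p^2=E,\ p\cdot\Lambda p\ge|\Lambda x|^2\}.
$$

Crossings cannot accumulate away from $\mathcal D$ either. An accumulation point would have $W=1$ and $y=0$, and near it $|\dot y|\ge c$ on both sides of the surface. The duration $\tau_i$ of each segment would then be comparable to the values $|y_i|$ and $|y_{i+1}|$ at its ends. The trapezoidal rule for $\int\dot W\,ds=0$ gives $|y_{i+1}|-|y_i|=O(\tau_i^2)$. Thus $\ln|y_i|$ changes by $O(\sum\tau_i)$, which is finite, and $\tau_i$ cannot tend to zero.

A ray is therefore regular as long as it avoids $\mathcal D$. This gives (R1) in each case.

- (a) Outside the cloud $p\cdot\Lambda p\le E<\lambda_{\min}^2\le|\Lambda x|^2$. Hence $\mathcal D$ is empty and $\dot y\le-c$ on exterior segments.
- (b) The angular momentum is at most $\sqrt w\,|k|<\sqrt E$, whereas it equals $\sqrt E$ on $\mathcal D$.
- (c) The motion lies in a meridian plane. At a tangential point $p\cdot\Lambda p=E\lambda^2/|\Lambda x|^2$ and $|\Lambda x|^2=1-(1-\lambda^2)\lambda^2z^2$. Thus $\mathcal D$ requires $\lambda|z|>\zeta$. For $|s|\le T/2$ the speed bound gives $\lambda|z|\le\sqrt w+\lambda\nu T<\zeta$.
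- (d) Similarly $\sqrt W\le\sqrt w+\nu T<1$, so the rays do not reach the surface for $|s|\le T/2$.

For (R2), let the starting point $x$ vary in three dimensions, with energy $h_k(x)$. Near a return $(s_0,x_0)$ the map $(s,x)\mapsto\Xi^s(x,k)$ is real analytic, because it is composed of analytic flows and transversal crossings. Since $\dot p\ne0$, one component of the equation $p(s,x)=k$ determines an analytic function $s(x)$. The other two components are analytic equations for $x$. We call the return a *focus* if they hold identically.

Near any other return, use the energy and two angles as coordinates. Except at isolated energies, the solutions have zero area on each energy level. Countably many such neighborhoods cover all returns that are not foci. After excluding countably many $E$, condition (R2) can therefore fail only if there is a focus on $\Sigma$ with $s_0\le T$.

At a focus the return time depends only on the energy. Indeed, the variation of the action $\int(x\cdot dp+h\,ds)$ between neighboring rays consists of end terms. The terms at the crossings cancel, because $x$, $p$ and $h$ are continuous there. Both ends have $p=k$, so the differential of the action is $h_k(x)\,ds(x)$. Taking the exterior derivative gives $dh_k\wedge ds=0$.

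It follows that the set of $x\in\Sigma$ for which $(s_0,x)$ is a focus is open. It is also closed: a limit of such returns is a return by (R1), and it is a focus by analyticity. Hence *every* point of $\Sigma$ returns at time $s_0$, after the same number $\mathcal N$ of excursions outside the cloud. Moreover $\mathcal N\ge1$, because from a point with $y>0$ the value of $W$ grows until the ray leaves the cloud. We show that this situation is impossible.

In cases (c) and (d), every point of a returning ray lies within a time $T/2$ of one of its ends. In case (d) the ray therefore never leaves the cloud. The same holds in case (c) for the rays on the symmetry axis, since $\lambda|z|<\zeta<1$. This contradicts $\mathcal N\ge1$.

In case (a), all rays of lower energy are regular forever and all their segments have finite duration. Return times with $\mathcal N$ excursions are thus locally bounded. The same open-and-closed argument continues the focus to every energy $E'\in(k^2,E]$, with a common return time $s(E')$ on each ellipsoid. Let $E'\to k^2$, so that $w\to1$.

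A ray starting with $y=0$ reaches the surface in a time $O(\sqrt{1-w})$, with $|y|$ of the same order. Since $|\dot y|\ge c$ on both sides of the surface, each of its remaining segments also lasts $O(\sqrt{1-w})$. Hence $s(E')\to0$. A ray starting with $k$ along $\Lambda x$, however, leaves the cloud with $y\ge c$. Its first excursion lasts a time bounded away from zero, which is a contradiction.

In case (b), the end point $x'$ satisfies $|x'|=|x|$ and $x'\times k=x\times k$. It is therefore either $x$ or the mirror image of $x$ in the plane perpendicular to $k$. By analyticity one alternative holds on a whole neighborhood of $\Sigma$.

Under the mirror alternative the two poles of $\Sigma$ are exchanged. They lie on one periodic orbit along $k$, of period $s_p$, with two excursions per period. If $s_1>0$ is the direct crossing time between them, their return times are $\mathcal Ns_p/2\pm s_1$. These are unequal, which is a contradiction.

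If instead $x'=x$, let $\Theta(E,L)$ be the angle swept in one radial oscillation at angular momentum $L$. Then $\mathcal N\Theta\in2\pi\mathbb Z$ on an open set of $(E,L)$. The function $\Theta$ is analytic on the connected region $E>0$, $0<L<\sqrt E$, so it must be constant. But $\Theta\to\pi$ modulo $2\pi$ as $L\to0$. For $E<1$ and $L\to\sqrt E$ both segments shrink, as in case (a), and $\Theta\to0$. This last contradiction establishes (R2) and completes the proof of Eqs. (4) and (5).

## VII. Conclusions

We have shown that the trap period does not by itself limit the LDA for Bragg scattering. In the cases listed, a large condensate feels the constant golden-rule force, and the trap only converts that force into a dipole oscillation. For spherical traps and low-frequency phonons, the LDA also gives the weight of $S(\mathbf q,\omega)$ in windows that are any fixed fraction of the trap frequency.

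This is consistent with the multibranch spectrum of Refs. [6,7]. In an infinite cylinder every ray returns after one radial oscillation, so (R2) fails. Any fixed axial confinement destroys this exact return. In the time range of case (c), the multipeak structure of a cigar-shaped condensate is therefore a finite-size effect, which vanishes as $\mu/\hbar\omega_0\to\infty$ at fixed $q\xi$.

Three limitations remain. The proof gives no convergence rate, and Refs. [6,7] show that the corrections are still sizable at the chemical potentials studied there. The limit of a weak Bragg potential is taken before the Thomas-Fermi limit. Finally, for anisotropic traps with $E\ge\lambda_{\min}^2$, times beyond those of cases (c) and (d) are covered only if (R1) and (R2) are assumed, because rays may then graze the surface from outside.
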